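# From Exact to Robust Recovery via $F$-minimization: A Dimension-Free Viewpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Jin and Gu proved that, for $F$-minimization with a non-decreasing sparseness measure, the exact recovery condition (ERC) implies the robust recovery condition (RRC) for almost every measurement matrix. Their theorem says only that the robustness constant is finite. We bound this constant. Consider a random $m\times n$ matrix with orthonormal rows. With probability at least $1-e^{-n}$, for large $n$ and for all non-decreasing $F$ at once, ERC of order $k+\lceil\varepsilon n\rceil$ implies RRC of order $k$ with a constant depending on $\varepsilon$ alone. For concave $F$ and any gap $r\ge0$ between the two orders, the constant is at most $(en/m)^{O(m/(r+1))}$ with high probability, and this exponent is optimal up to an absolute factor. As an application, we show that in the linear growth regime the largest exactly recoverable sparsity is concentrated, up to $o(n)$, at a value common to all i.i.d. ensembles with finite fourth moment. The same value is the threshold for dimension-free robustness.

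**Index Terms.** Compressed sensing, non-convex minimization, null space, robustness, phase transition, universality.

## I. Introduction

In compressed sensing, a sparse vector $\bar x\in\mathbb R^n$ is to be found from $m<n$ linear measurements $y=A\bar x+v$. The method of $F$-minimization selects, among the vectors consistent with $y$, one that minimizes

$$J(x)=\sum_{i=1}^nF(|x_i|).$$

Examples are $\ell_p$-minimization for $0\le p\le1$ and the concave penalties SCAD and MCP.

Two guarantees are commonly asked of such a method. The *exact recovery condition* (ERC) of order $k$ asks that every $k$-sparse vector be recovered when $v=0$. The *robust recovery condition* (RRC) asks that the error be at most $C$ times the noise level.

Liu, Jin and Gu [1] compared these conditions on the Grassmann manifold of null spaces. They showed that the RRC set is the interior of the ERC set, and that $C$ is roughly the reciprocal of the distance to the boundary. For non-decreasing $F$ they showed that this boundary has measure zero.

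These results leave open how far from the boundary a typical ERC null space lies, and hence whether $C$ is small enough to be useful. Dimension-free constants are obtained in [1] under sufficient conditions of Gaussian width or restricted isometry type, which need not reach the ERC threshold of the given $F$. For a general $F$ that threshold is not known.

This paper derives robustness from ERC itself, without locating the threshold. The results are as follows.

1. **Quantitative equivalence.** We replace the measure zero theorem by explicit bounds that are uniform in $F$ (Theorem 1). Giving up $\varepsilon n$ in the sparsity makes the robustness constant independent of the dimensions and of $F$.
2. **Optimality.** For concave $F$, the tradeoff between lost sparsity and robustness has the best possible exponent, up to an absolute factor (Proposition 2). Without monotonicity, even the loss of a constant fraction of the sparsity does not give RRC.
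3. **A sharp and universal threshold.** For every non-decreasing $F$, ERC has a sharp phase transition whose location does not depend on the law of the matrix entries (Theorem 3).

Section II fixes the definitions. Section III contains the main theorem, its deterministic form and its limits. Section IV treats the phase transition, Section V discusses related work, and Section VI concludes. The longer proofs are in the appendices.

## II. Setup and Definitions

Throughout, $1\le m<n$, $l:=n-m$ and $\Lambda:=en/m$. We write $\|\cdot\|$ for the Euclidean or spectral norm, and $\mathbb R^G$ for the vectors supported on an index set $G$. Logarithms are natural. Since $(en/t)^t$ increases on $(0,n]$, we have $n\le\Lambda^m\le e^n$, and $\binom nj\le\Lambda^m$ for $j\le m$.

### A. Cost Functions and Recovery Conditions

As in [1], a *sparseness measure* is a function $F:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$ and for which $F(|\cdot|)$ is subadditive on $\mathbb R$. Let $\mathcal M_\uparrow$ be the class of non-decreasing sparseness measures. Let $\mathcal M_c\subset\mathcal M_\uparrow$ be the subclass for which $F(t)/t$ is non-increasing. It contains every concave sparseness measure. No continuity is assumed. For $F\in\mathcal M_\uparrow$ and $\eta>0$,

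$$\big|F(|a+b|)-F(|a|)\big|\le F(|b|)\le\lceil |b|/\eta\rceil F(\eta).\tag{1}$$

**Definition 1.** *ERC of order $k$* holds if each $k$-sparse $\bar x$ is the unique minimizer of $J$ on $\{x:Ax=A\bar x\}$. *RRC of order $k$* holds with constant $C$ if $\|\hat x-\bar x\|<C\zeta$ whenever $\bar x$ is $k$-sparse and

$$\|v\|\le\zeta,\qquad \|A\hat x-(A\bar x+v)\|<\zeta,\qquad J(\hat x)\le J(\bar x).$$

The infimum of such constants is denoted by $C_{J,k}(A)\in(0,\infty]$.

### B. Null Spaces and Their Margins

Let $G_l(\mathbb R^n)$ be the Grassmann manifold, with Haar probability measure $\mu$. On arbitrary sets, $\mu$ denotes outer measure. For $\nu\in G_l(\mathbb R^n)$, let $Q_\nu$ be the orthogonal projection onto $\nu^\perp$. The metric is $\operatorname{dist}(\nu,\nu')=\|Q_\nu-Q_{\nu'}\|$. Put

$$\mathcal D_T:=\{x\ne0:J(x_T)\ge J(x_{T^c})\},\qquad \mathcal D_J(k):=\bigcup_{|T|\le k}\mathcal D_T,$$

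and $\mathcal K_J(k):=\{x/\|x\|:x\in\mathcal D_J(k)\}$.

The null space property ([2]; see [1, Lemma 1]) states that ERC of order $k$ holds if and only if $\mathcal N(A)\cap\mathcal D_J(k)=\emptyset$. Accordingly, let

$$\Omega_J(k):=\{\nu\in G_l(\mathbb R^n):\nu\cap\mathcal D_J(k)=\emptyset\}.$$

For $F\in\mathcal M_\uparrow$ this set is measurable, since its complement is a projection of a Borel set. Every $\nu$ contains a nonzero vector with at most $m+1$ nonzero entries. Splitting its support into two nearly equal parts shows that

$$\Omega_J(k)\neq\emptyset\ \Longrightarrow\ 2k\le m.\tag{2}$$

The set $d\text{-int}\,\Omega_J(k)$ consists of those $\nu$ whose open ball of radius $d$ lies in $\Omega_J(k)$. We also define

$$\sigma(A;\mathcal K):=\inf_{x\in\mathcal K}\|Ax\|,\qquad d_{J,k}(\nu):=\sigma(Q_\nu;\mathcal K_J(k)).$$

Let $\sigma_{\min},\sigma_{\max}$ be the extreme singular values of $A^\top$. If $A$ has full rank and $\nu=\mathcal N(A)$, then

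$$\sigma_{\min}\|Q_\nu x\|\le\|Ax\|\le\sigma_{\max}\|Q_\nu x\|.\tag{3}$$

The next statement is [1, Theorem 4] with the factors $1\pm d$ removed. Its proof is a small adjustment of the argument there.

**Proposition 1.** *For every sparseness measure and $k\ge1$,*

$$C_{J,k}(A)=\frac2{\sigma(A;\mathcal K_J(k))},\qquad d_{J,k}(\nu)=\operatorname{dist}\big(\nu,\Omega_J(k)^c\big).$$

*Hence $d\text{-int}\,\Omega_J(k)=\{\nu:d_{J,k}(\nu)\ge d\}$. If $A$ has full rank and $d=d_{J,k}(\mathcal N(A))$, then*

$$\frac2{d\,\sigma_{\max}}\le C_{J,k}(A)\le\frac2{d\,\sigma_{\min}}.$$

*Proof.* See Appendix A. ∎

## III. The Quantitative Relationship between ERC and RRC

### A. Equivalence Quantified: The Measure of the Ill-Conditioned Null Spaces

For $k\ge1$, $r\ge0$ and $0<d\le1$, define

$$\mathcal B_J(k,r,d):=\Omega_J(k+r)\setminus d\text{-int}\,\Omega_J(k).$$

These null spaces give exact recovery at order $k+r$, but have margin less than $d$ at order $k$.

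**Theorem 1.**

*(a) For every $F\in\mathcal M_\uparrow$, $k\ge1$ and $0<d\le1$,*

$$\mu\Big(\overline{\Omega_J(k)}\setminus d\text{-int}\,\Omega_J(k)\Big)\le\Lambda^{5m}d^{1/3}.$$

*(b) For every $r\ge1$ and $0<d\le1$,*

$$\mu\Big(\bigcup_{F\in\mathcal M_c}\ \bigcup_{k\ge1}\mathcal B_J(k,r,d)\Big)\le\Lambda^{6m}d^{(r+1)/16}.$$

*(c) For every $0<\varepsilon\le\frac12$ there is $n_0(\varepsilon)$ such that, for all $n\ge n_0$ and all $m<n$,*

$$\mu\Big(\bigcup_{F\in\mathcal M_\uparrow}\ \bigcup_{k\ge1}\mathcal B_J\big(k,\lceil\varepsilon n\rceil,\varepsilon^{900/\varepsilon}\big)\Big)\le e^{-n}.$$

*Proof.* See Appendix C. ∎

**Remark 1.** Letting $d\to0$ in (a) shows that the boundary of $\Omega_J(k)$ is null. Being closed, it is then nowhere dense. Thus (a) contains [1, Theorem 3]. In (b) and (c), one exceptional set serves all $F$, so the cost function may be chosen after the matrix is drawn.

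Taking $d=\Lambda^{-112m/(r+1)}$ in (a) and (b) gives the following.

**Corollary 1.** *Let $A$ be a rotationally invariant random matrix of full rank, and let $F\in\mathcal M_c$, $k\ge1$, $r\ge0$. With probability at least $1-e^{-m}$, either ERC of order $k+r$ fails or*

$$C_{J,k}(A)\le\frac2{\sigma_{\min}}\Big(\frac{en}m\Big)^{112m/(r+1)}.$$

*If $r\ge\varepsilon n$, the right side is at most $2e^{112/\varepsilon}/\sigma_{\min}$.*

### B. The Deterministic Version

Randomness enters (b) and (c) through a single property of $\nu$, which does not involve $F$.

**Definition 2.** Let $\Sigma(j,q)$ be the set of $y\in\mathbb R^n$ such that, outside some set of at most $j$ indices, the numbers $|y_i|$ take at most $q$ distinct nonzero values. Put

$$\alpha_{j,q}(\nu):=\sigma\big(Q_\nu;\Sigma(j,q)\cap S^{n-1}\big).$$

In particular, $\Sigma(j,0)$ is the set of $j$-sparse vectors.

**Theorem 2.** *Let $F\in\mathcal M_\uparrow$, $k,r\ge1$ and $\nu\in\Omega_J(k+r)$. Put $s=\lfloor r/8\rfloor$. Suppose that $0<\alpha\le\alpha_{m-s,q}(\nu)$, where either*

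*(i) $F\in\mathcal M_c$ and $q=0$, or*

*(ii) $q\ge\dfrac{8n}r\log\dfrac{25n}{r\alpha}$.*

*Then*

$$d_{J,k}(\nu)\ge\Big(\frac{\alpha r}{13n}\Big)^2.$$

*Proof.* See Appendix B. ∎

To see the idea, suppose that $x\in\mathcal D_J(k)$ is very close to $\nu$. Projecting $x$ orthogonally onto $\nu$ may change $J$ greatly, because $F$ may be steep at the origin or have jumps. However, the hypothesis on $\alpha$ forces nearly $m$ entries of $x$ to lie where $F$ varies slowly. We move $x$ into $\nu$ using these entries and at most $r/2$ others. Enlarging $T$ by $r$ indices pays for the resulting change in $J$, which contradicts $\nu\in\Omega_J(k+r)$.

The hypothesis on $\alpha$ holds for most null spaces.

**Lemma 1.** *For $u>0$ and $1\le j\le m$,*

$$\mu\{\alpha_{j,0}\le u\}\le\Lambda^{4m}u^{m-j+1}.$$

*If moreover $j+q\le m$, then*

$$\mu\{\alpha_{j,q}\le u\}\le(2q+2)^ne^{3n}u^{m-j-q+1}.$$

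*Proof.* See Appendix C. ∎

### C. Limits of the Equivalence

**Proposition 2.** *Let $J=\|\cdot\|_0$ and $m=2(k+r)$, where $r\ge0$ and $16(r+1)\le m\le n/16$. Then $\mu(\Omega_J(k+r))=1$, but*

$$\mu\Big\{d_{J,k}\le3\Big(\frac mn\Big)^{m/(10(r+1))}\Big\}\ge e^{-4(r+1)}.$$

*Proof.* See Appendix D. ∎

Since $e^{-4(r+1)}>e^{-m}$, the exponent in Corollary 1 is optimal over $\mathcal M_c$ up to an absolute factor. In particular, a gap linear in $n$ is necessary for the dimension-free conclusion of Theorem 1(c).

Monotonicity is also necessary. The following variant of [1, Counter-example 2] shows that a gap of about $m/6$ cannot replace it.

**Counter-example 1.** *Let $F(0)=0$, let $F=1$ on the positive rationals, and let $F=2$ on the positive irrationals. Then $F$ is a sparseness measure and $\mu(\Omega_J(\lfloor m/2\rfloor))=1$. Yet $d_{J,k}\equiv0$ whenever $3k>m$.*

*Proof.* Subadditivity holds because the nonzero values of $F$ lie in $[1,2]$.

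Almost every $\nu$ meets trivially each of countably many given subspaces of dimension at most $m$. Apply this to the spaces $\mathbb R^G$ with $|G|=m$, and to the spaces $\mathbb Ra+\mathbb R^G$ with $a\in\mathbb Q^n$ and $|G|=m-1$. Every nonzero $z\in\nu$ then has at least $m+1$ nonzero entries, of which at least $m$ are irrational. So $J(z)\ge2m+1>2J(z_T)$ for $|T|\le m/2$.

If $3k>m$, every $\nu$ contains a nonzero $3k$-sparse vector. An arbitrarily small perturbation on its support makes $k$ of its nonzero entries irrational (all of them, if there are fewer than $k$) and the rest rational. The perturbed vector lies in $\mathcal D_J(k)$. ∎

## IV. Application: A Sharp and Universal Phase Transition

In this section $n\to\infty$ and $m/n\to\delta\in(0,1)$. Fix a random variable $\xi$ with mean zero, variance one and finite fourth moment. Its law may be discrete. Let $A$ have i.i.d. entries distributed as $\xi/\sqrt n$, and let $\Gamma$ be an independent matrix with i.i.d. $N(0,1/n)$ entries.

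Let $k_J(A)\ge0$ be the largest order at which ERC holds, and let $\kappa_J(m,n)$ be a median of $k_J(\Gamma)$.

**Theorem 3.** *Fix $0<\varepsilon\le\min\{\frac12,1-\delta\}$. With probability tending to one, the following hold simultaneously for all $F\in\mathcal M_\uparrow$:*

1. $|k_J(A)-\kappa_J(m,n)|\le\lceil\varepsilon n\rceil$;
2. $C_{J,k}(A)\le\varepsilon^{-1000/\varepsilon}$ *for all $1\le k\le k_J(A)-\varepsilon n$.*

*Proof.* See Appendix F. ∎

Thus exact recovery fails slightly above $\kappa_J$, and recovery is robust with a dimension-free constant slightly below it. For the $\ell_1$ norm, $k_J(A)$ is the neighborliness of the symmetric convex hull of the columns [3]. So the neighborliness itself is universal up to $o(n)$.

Theorem 2 reduces Theorem 3 to a comparison of restricted singular values in which an error $o(1)$ is allowed. The next lemma supplies this comparison without any convexity.

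**Lemma 2.** *Let $\mathcal K$ range over the nonempty subsets of $S^{n-1}$ that are invariant under coordinate permutations. Then*

$$\sup_{\mathcal K}|\sigma(A;\mathcal K)-\sigma(\Gamma;\mathcal K)|\to0\quad\text{in probability.}$$

*Proof.* See Appendix E. ∎

## V. Comparison with Related Work

### A. From Exact to Robust Recovery

The closest work is [1], whose framework we use throughout. For $\ell_p$-minimization, Aldroubi, Chen and Powell [4] proved that ERC implies RRC. Their constant depends on the null space constant and carries a factor $n^{1/p-1/2}$; see [1, Section VI-C]. Zarucha and Jung [5] characterize robustness for general constraint sets by a restricted singular value, as in Proposition 1. They deduce robustness from exact recovery when the relevant cone is closed, by a compactness argument that gives no bound.

For the LASSO, Donoho, Maleki and Montanari [6] found that the noise sensitivity stays bounded below the noiseless transition. That transition concerns a signal chosen independently of the matrix. Ours concerns all sparse signals at once, and allows non-convex costs.

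The idea of absorbing a measurement error into a vector of small cost underlies the quotient property used by Wojtaszczyk [7]. Lemma 4 below is in this spirit, and its sparsification step is the classical vertex argument of linear programming.

### B. Thresholds and Universality

Amelunxen et al. [8] proved sharp transitions for convex cones. Universality is due to Bayati, Lelarge and Montanari [9] for weak neighborliness, and to Oymak and Tropp [10] for convex cones. For non-convex sets, the theorems of [10] give sufficient conditions for success in terms of a width. The cone generated by $\mathcal K_J(k)$ is non-convex even for the $\ell_1$ norm.

For uniform recovery by $\ell_p$-minimization with Gaussian matrices, Wang, Xu and Tang [11] found the sharp threshold as $m/n\to1$, and lower bounds at fixed $m/n$. We know of no earlier proof of the conclusions of Theorem 3 at fixed $m/n$, even for $F(t)=t^p$ with $0<p<1$.

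The techniques behind Lemma 2 are borrowed. The soft minimum and the separate treatment of large coordinates come from [10]. Replacing rows with the help of a polynomial approximation follows Montanari and Saeed [12].

### C. The $\ell_0$ Case

For $J=\|\cdot\|_0$, robustness is governed by the least singular value over all $2k$-column submatrices. Shmalo [13] determined the exponential scale of this quantity for square Gaussian submatrices by the second moment method. Wen, Häggblom and Yang [14] treat nearly square submatrices and other ensembles. Proposition 2 is a coarser, non-asymptotic estimate of the same kind, included only to show that Corollary 1 is sharp.

## VI. Conclusion

For a typical null space, exact recovery by $F$-minimization already forces robust recovery at a slightly smaller sparsity, with a constant independent of $F$ and of the dimension. As a result, the two properties share one sharp threshold, which is the same for all i.i.d. ensembles with finite fourth moment.

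Some questions remain. We have not computed $\kappa_J(m,n)$, nor shown that $\kappa_J(m,n)/n$ converges. For $F\in\mathcal M_\uparrow\setminus\mathcal M_c$, our exponent exceeds the lower bound of Proposition 2 by a factor of order $\log(1/\varepsilon)$. The numerical constants have not been optimized.

## Appendix A: Proof of Proposition 1

Write $\sigma=\sigma(A;\mathcal K_J(k))$. In the setting of Definition 1, let $u=\bar x-\hat x$ and $T=\operatorname{supp}\bar x$. Then

$$J(u_T)\ge J(\bar x)-J(\hat x_T)\ge J(\hat x_{T^c})=J(u_{T^c}).$$

Hence $\sigma\|u\|\le\|Au\|<2\zeta$, and RRC holds with $C=2/\sigma$ if $\sigma>0$.

Conversely, let $u\in\mathcal D_T$ with $|T|\le k$. Let $\bar x$ equal $u$ on $T$ and vanish elsewhere. Put $\hat x=\bar x-u$ and $v=-Au/2$. The conditions of Definition 1 hold for every $\zeta>\|Au\|/2$. So RRC with constant $C$ gives $\|u\|\le C\|Au\|/2$, and therefore $C\ge2/\sigma$.

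Now let $x$ be a unit vector. If $x\in\nu'$, then

$$\|Q_\nu x\|=\|(Q_\nu-Q_{\nu'})x\|\le\operatorname{dist}(\nu,\nu').$$

Equality holds for some $\nu'\ni x$. Indeed, if $x\perp\nu$, any $\nu'\ni x$ will do. Otherwise let $w$ be the normalized projection of $x$ onto $\nu$, and take $\nu'=(\nu\cap x^\perp)\oplus\mathbb Rx$. Then $\operatorname{dist}(\nu,\nu')=\|ww^\top-xx^\top\|=\|Q_\nu x\|$.

Taking the infimum over $x\in\mathcal K_J(k)$ proves the second identity. The last assertion follows from (3). ∎

## Appendix B: Proof of Theorem 2

We need three lemmas. Write $Q=Q_\nu$.

**Lemma 3.** *Let $0<\alpha\le\alpha_{j,q}(\nu)$, $\|x\|=1$ and $\|Qx\|\le\alpha/2$. Then $\|x-y\|\ge\alpha/4$ for all $y\in\Sigma(j,q)$. In particular, the $j$ largest entries of $x$ have modulus at least $\alpha/(4\sqrt n)$.*

*Proof.* With $t=\|x-y\|$ we have $\alpha(1-t)\le\|Qy\|\le\alpha/2+t$. Since $\alpha\le1$, this gives $t\ge\alpha/4$. For the last assertion, let $y$ keep the $j$ largest entries of $x$ and vanish elsewhere. ∎

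**Lemma 4.** *Let $1\le r\le n$, $0<\alpha\le1$ and $|G|\ge m-r/4$. Suppose that $\|Qg\|\ge\alpha\|g\|$ for all $g\in\mathbb R^G$. Then for every $x$ there is $h$ with*

$$x+h\in\nu,\qquad|\operatorname{supp}h\setminus G|\le\frac r2,\qquad\|h\|\le\frac7\alpha\sqrt{\frac nr}\,\|Qx\|.$$

*Proof.* Put $w=-Qx$; we may assume $w\ne0$. The sum $V=\nu+\mathbb R^G$ is direct, so $V$ has codimension at most $r/4$. Let $\lambda=4\|w\|_1/r$ and $b_i=\max\{|w_i|,\lambda\}$. Choose signs $e_i\in\{\pm1\}$ with $w_i=e_i|w_i|$.

The polytope

$$\{u\in w+V:\ 0\le e_iu_i\le b_i\text{ for all }i\}$$

contains $w$, and $\|\cdot\|_1$ is linear on it. So it has a vertex $u$ with $\|u\|_1\le\|w\|_1$.

At most $r/4$ indices satisfy $0<|u_i|<b_i$. Otherwise $V$ would contain a nonzero vector supported on these indices, and $u$ would not be a vertex. Also, at most $\|w\|_1/\lambda=r/4$ indices satisfy $|u_i|=b_i$. Therefore $|\operatorname{supp}u|\le r/2$, and

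$$\|u\|^2\le\|w\|^2+\frac r2\lambda^2\le\Big(1+\frac{8n}r\Big)\|w\|^2\le\frac{9n}r\|w\|^2.$$

Write $w-u=g+v$ with $g\in\mathbb R^G$ and $v\in\nu$, and set $h=u+g$. Then $x+h=x-Qx-v\in\nu$. Moreover,

$$\alpha\|g\|\le\|Q(w-u)\|\le4\sqrt{n/r}\,\|w\|.$$

Adding the bounds on $\|u\|$ and $\|g\|$ finishes the proof. ∎

Put $\theta=r/(2n)$. Given $x$ and $\eta>0$, call an index $i$ *$\eta$-regular* if $|x_i|\ge\eta$ and

$$\big|F(|x_i+t|)-F(|x_i|)\big|\le\theta F(|x_i|)\quad\text{for all }|t|\le\eta.$$

**Lemma 5.** *Let $F\in\mathcal M_\uparrow$ and $x\in\mathcal D_J(k)$, and let $G$ be a set of at least $k+r$ indices, all $\eta$-regular. If $|\operatorname{supp}h\setminus G|\le r/2$ and $\|h\|\le\eta\sqrt r/3$, then $x+h\in\mathcal D_J(k+r)$.*

*Proof.* Let $z=x+h$. Since $\|x\|\ge\eta\sqrt r$, we have $z\ne0$. Put

$$E=(\operatorname{supp}h\setminus G)\cup\{i:|h_i|>\eta\},$$

so that $|E|\le r/2+r/9$. By (1) and the Cauchy–Schwarz inequality,

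$$\sum_{i\in E}\big|F(|z_i|)-F(|x_i|)\big|\le F(\eta)\Big(|E|+\frac{\sqrt{|E|}\,\|h\|}\eta\Big)\le rF(\eta).$$

For $i\notin E$, either $h_i=0$, or $i$ is regular and $|h_i|\le\eta$. Hence

$$\sum_{i=1}^n\big|F(|z_i|)-F(|x_i|)\big|\le\theta J(x)+rF(\eta).\tag{4}$$

Let $T\subset T'$ index the $k$ and the $k+r$ entries of $x$ of largest modulus. Write $a=J(x_T)$, $b=J(x_{T^c})$ and $c=J(x_{T'\setminus T})$. Monotonicity of $F$ gives

$$a\ge b,\qquad c\ge rF(\eta),\qquad c\ge\frac rn\,b=2\theta b.$$

Using (4),

$$
\begin{aligned}
J(z_{T'})-J(z_{(T')^c})&\ge a-b+2c-\theta(a+b)-rF(\eta)\\
&=(1-\theta)(a-b)+(c-2\theta b)+(c-rF(\eta))\ \ge\ 0.\qquad\blacksquare
\end{aligned}
$$

*Proof of Theorem 2.* By (2), $m\ge2(k+r)$, and so $\theta\le1/4$. Let $x\in\mathcal K_J(k)$. Replacing $F$ by $F(t\,\cdot)$ with $t>0$ changes neither $\Omega_J$ nor the class of $F$. We may therefore assume that the unit vector $x$ lies in $\mathcal D_J(k)$. We may also assume $\|Qx\|\le\alpha/2$, since otherwise the desired bound on $\|Qx\|$ holds.

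We claim that for some $\eta\ge r\alpha/(8n^{3/2})$, at least $m-2s$ indices are $\eta$-regular.

*Case (i).* Since $F$ is non-decreasing and $F(t)/t$ is non-increasing,

$$|F(t')-F(t)|\le F(t)\,|t'-t|/t\qquad(t>0,\ t'\ge0).$$

By Lemma 3, the indices of the $m-s$ largest entries are $\eta$-regular for $\eta=\theta\alpha/(4\sqrt n)=r\alpha/(8n^{3/2})$.

*Case (ii).* Put $\eta=\alpha/(8\sqrt n)$ and $N=\lfloor\sqrt{8/r}/\eta\rfloor$. Then $N\ge22$ and $N+2\le25n/(r\alpha)$. Call $p\in\{2,\dots,N\}$ *steep* if

$$F((p+2)\eta)>(1+\theta)F((p-1)\eta).$$

By telescoping and (1),

$$\prod_{p=2}^N\frac{F((p+2)\eta)}{F((p-1)\eta)}=\frac{F(N\eta)F((N+1)\eta)F((N+2)\eta)}{F(\eta)F(2\eta)F(3\eta)}\le(N+2)^3.$$

Each factor is at least one, and $\log(1+\theta)\ge4\theta/5$. So the number of steep $p$ is at most $7.5(n/r)\log(N+2)\le q$.

Let $p_i=\lfloor|x_i|/\eta\rfloor$, and define

$$y_i=\begin{cases}0,&p_i\le1,\\ \operatorname{sign}(x_i)\,p_i\eta,&p_i\text{ steep},\\ x_i,&\text{otherwise.}\end{cases}$$

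Then $\|x-y\|<2\eta\sqrt n=\alpha/4$. By Lemma 3, $y\notin\Sigma(m-s,q)$, so the third case occurs for more than $m-s$ indices.

If $p_i>N$ then $x_i^2>8/r$, which happens for at most $s$ indices. Thus at least $m-2s$ indices have $2\le p_i\le N$ with $p_i$ not steep. For such an index and $|t|\le\eta$, both $F(|x_i|)$ and $F(|x_i+t|)$ lie between $F((p_i-1)\eta)$ and $(1+\theta)F((p_i-1)\eta)$. Hence the index is $\eta$-regular, and the claim is proved.

In either case, choose a set $G$ of exactly $m-2s$ regular indices. Then $|G|\ge m-r/4\ge k+r$ and $\mathbb R^G\subset\Sigma(m-s,q)$, so Lemma 4 applies. It gives $h$ with $x+h\in\nu$, and hence $x+h\notin\mathcal D_J(k+r)$. Lemma 5 then forces $\|h\|>\eta\sqrt r/3$. Consequently,

$$\|Qx\|>\frac{\alpha\eta r}{21\sqrt n}\ge\frac{\alpha^2r^2}{168\,n^2}\ge\Big(\frac{\alpha r}{13n}\Big)^2.\qquad\blacksquare$$

## Appendix C: Proof of Lemma 1 and Theorem 1

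*Proof of Lemma 1.* We may assume $u\le1$. For a fixed unit vector $y$ and $0<\beta<1$, [15, Lemma 2.2] states that

$$\mu\{\|Q_\nu y\|^2\le\beta m/n\}\le\exp\big(\tfrac m2(1-\beta+\log\beta)\big).$$

It follows that $\mu\{\|Q_\nu y\|\le t\}\le(t\sqrt\Lambda)^m$ for all $t>0$.

Let $W$ be a subspace of dimension $p$, where $1\le p\le m$. Take a maximal $u$-separated subset of its unit sphere. The open balls of radius $u/2$ about these points are disjoint and lie in the shell with radii $1\pm u/2$. Comparing volumes, there are at most $2p(3/u)^{p-1}$ points.

If some unit $y\in W$ has $\|Q_\nu y\|\le u$, then one of these points $y'$ has $\|Q_\nu y'\|\le2u$. This event has measure at most

$$2p(3/u)^{p-1}(2u\sqrt\Lambda)^m\le(12\sqrt\Lambda)^mu^{m-p+1}\le\Lambda^{3m}u^{m-p+1}.$$

The set $\Sigma(j,0)$ is a union of at most $\Lambda^m$ subspaces of dimension $j$. For $\Sigma(j,q)$, label each index as free, as zero, or with a sign and one of $q$ values. This writes $\Sigma(j,q)$ as a union of at most $(2q+2)^n$ subspaces of dimension at most $j+q$. Both assertions follow from the union bound. ∎

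*Proof of Theorem 1(a).* Put $u=d^{1/3}$ and $\gamma=4\sqrt n\,u$. We may assume $2k\le m$ and $u<\Lambda^{-5m}$. Then $\gamma\le1/2$ and $d\le u/2$.

For $|T|=k$, let $\Omega_T=\{\nu:\nu\cap\mathcal D_T=\emptyset\}$ and $W_T=\overline{\Omega_T}$. Consider the open set

$$O_T=\{\nu:\ \alpha_{m,0}(\nu)>u\text{ and }\|Q_\nu x\|<d\|x\|\text{ for some }x\in\mathcal D_T\}.$$

The set in (a) is contained in $\{\alpha_{m,0}\le u\}\cup\bigcup_T(W_T\cap O_T)$.

Fix $T$. Let $L$ be the diagonal matrix with entries $(1-\gamma)^{-1}$ on $T$ and $(1+\gamma)^{-1}$ on $T^c$. It acts on $G_l(\mathbb R^n)$ as a homeomorphism. Monotonicity of $F$ gives $L\mathcal D_T\subset\mathcal D_T$. Hence $L^{-1}\Omega_T\subset\Omega_T$, and so $L^{-1}W_T\subset W_T$.

Let $\nu\in O_T$, with $x$ as in the definition, and let $G$ index the $m$ largest entries of $x$. By Lemma 3, $|x_i|\ge u\|x\|/(4\sqrt n)$ on $G$. Since $\nu\oplus\mathbb R^G=\mathbb R^n$, there is $h\in\mathbb R^G$ with $x+h\in\nu$, and

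$$\|h\|\le\|Q_\nu x\|/u\le u^2\|x\|.$$

Thus $|h_i|\le\gamma|x_i|$ for every $i$. In modulus, $L(x+h)$ is at least $x$ on $T$ and at most $x$ on $T^c$, so it lies in $\mathcal D_T$. The open set $LO_T$ therefore misses $\Omega_T$, and hence misses $W_T$. It follows that

$$\mu(W_T\cap O_T)\le\mu(W_T\setminus L^{-1}W_T)=\mu\{\nu\in W_T\}-\mu\{L\nu\in W_T\}.\tag{5}$$

Realize $\nu$ as the null space of a standard Gaussian matrix. Then $L\nu$ is the null space of the same matrix with the columns in $T$ multiplied by $t=(1-\gamma)/(1+\gamma)$. The relative entropy of $N(0,t^2)$ with respect to $N(0,1)$ is $\frac12(t^2-1-\log t^2)\le(\log t)^2$. By Pinsker's inequality, the right side of (5) is at most

$$\sqrt{mk/2}\,|\log t|\le2m\gamma=8m\sqrt n\,u\le\Lambda^{3m}u.$$

There are at most $\Lambda^m$ sets $T$. Together with Lemma 1, this bounds the total measure by $2\Lambda^{4m}u\le\Lambda^{5m}d^{1/3}$. ∎

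In the remaining two parts we may assume $2(r+1)\le m$, since otherwise the sets are empty by (2). Put $s=\lfloor r/8\rfloor$.

*Proof of Theorem 1(b).* By Theorem 2(i), the union lies in $\{\alpha_{m-s,0}\le13(n/r)\sqrt d\}$. By Lemma 1, its measure is at most

$$\Lambda^{4m}(13n/r)^{s+1}d^{(s+1)/2}.$$

Now use $(r+1)/8\le s+1\le r$ and $(13n/r)^r\le e^{2r}(en/r)^r\le\Lambda^{2m}$. ∎

*Proof of Theorem 1(c).* Set

$$r=\lceil\varepsilon n\rceil,\qquad u=\varepsilon^{400/\varepsilon},\qquad\alpha=\varepsilon^{410/\varepsilon},\qquad q=\Big\lceil\frac8\varepsilon\log\frac{25}{\varepsilon\alpha}\Big\rceil.\tag{6}$$

Since $\log(25/(\varepsilon\alpha))\le412\varepsilon^{-2}$, we have $2q+2\le7000\varepsilon^{-3}$. For $n\ge n_0(\varepsilon)$ we also have $s-q\ge\varepsilon n/16$. Lemma 1 gives

$$\mu\{\alpha_{m-s,q}\le u\}\le(7000e^3\varepsilon^{22})^n\le e^{-n}.\tag{7}$$

Since $n/r\le1/\varepsilon$, the pair $(q,\alpha)$ satisfies condition (ii) of Theorem 2. Hence, for all $F\in\mathcal M_\uparrow$, $k\ge1$ and $\nu\in\Omega_J(k+r)$,

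$$\alpha_{m-s,q}(\nu)\ge\alpha\ \Longrightarrow\ d_{J,k}(\nu)\ge(\alpha\varepsilon/13)^2\ge\varepsilon^{900/\varepsilon}.\tag{8}$$

As $\alpha\le u$, the assertion follows from (7) and (8). ∎

## Appendix D: Proof of Proposition 2

Almost every $\nu$ contains no nonzero $m$-sparse vector, so $\mu(\Omega_J(k+r))=1$. For the second assertion, realize $\nu$ as the null space of a standard Gaussian matrix $X$ with columns $a_1,\dots,a_n$. Put $j=2r+1$, so that $j\le m/8$.

By [16, Lemma 10.12], for $t<N$ an $N$-element set has at least $(N/4t)^{t/2}$ subsets of size $t$ whose pairwise intersections have size less than $t/2$. Apply this to $\{2,\dots,n\}$ with $t=2k-1=m-j$. We obtain a family of

$$M\ge(n/4m)^{7m/16}\ge(n/m)^{7m/32}$$

sets. Let $w=3M^{-1/j}$, so that $w\le3(m/n)^{m/(10(r+1))}$. We may assume $w<1$, since $d_{J,k}\le1$.

For $S$ in the family, let $E_S$ be the event that $a_1$ is within $w\sqrt j$ of $\operatorname{span}\{a_i:i\in S\}$. This span has codimension $j$. Let $v$ be the volume of the ball of radius $w\sqrt j$ in $\mathbb R^j$, so that $v\ge(2w)^j$. Then

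$$p:=\mathbb P(E_S)\ge v(2\pi e)^{-j/2}\ge(w/3)^j=1/M.$$

For $S\ne S'$, condition on $a_1$ and on the columns in $S\cap S'$. The orthogonal complement of the latter has dimension $D\ge m/2\ge4j$. Let $R$ be the length of the projection of $a_1$ onto it, so that $R^2\sim\chi_D^2$.

Conditionally, the orthogonal complements of the two spans are independent uniform $j$-dimensional subspaces of this $D$-dimensional space. The first $j$ coordinates of a uniform point of $S^{D-1}$ have density at most $(D/2\pi)^{j/2}$. Also $\mathbb ER^{-2j}=\prod_{i=1}^j(D-2i)^{-1}\le(2/D)^j$. Hence

$$\mathbb P(E_S\cap E_{S'})\le v^2(D/2\pi)^j\,\mathbb ER^{-2j}\le v^2\pi^{-j}\le(2e)^jp^2.$$

By the second moment inequality, some $E_S$ occurs with probability at least $1/(1+(2e)^j)$. In that case there is a $2k$-sparse $x$ with $x_1=1$ and $\|Xx\|\le w\sqrt j$. Such an $x$ lies in $\mathcal D_J(k)$.

Finally, $\mathbb P(\sigma_{\min}(X^\top)<\sqrt n-\sqrt m-t)\le e^{-t^2/2}$ for $t>0$ [16, Theorem 9.26]. So $\sigma_{\min}\ge\sqrt m$ except with probability $e^{-2m}$. By (3), $d_{J,k}(\nu)\le w$ with probability at least

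$$(1+2e)^{-j}-e^{-2m}\ge e^{-2j}\ge e^{-4(r+1)}.\qquad\blacksquare$$

## Appendix E: Proof of Lemma 2

We use the Bai–Yin theorem [17]: under the assumptions of Section IV, the extreme singular values of $A^\top$ converge in probability to $1\pm\sqrt\delta$.

*Step 1: Truncation.* For any $\tau>0$ there is a bounded function $\xi'$ of $\xi$, with mean zero and variance one, such that $\mathbb E(\xi-\xi')^2\le\tau^2$. By the Bai–Yin theorem, the corresponding matrix satisfies $\|A-A'\|\le2\tau$ with probability tending to one. Each $\sigma(\cdot;\mathcal K)$ is 1-Lipschitz in the spectral norm. We may therefore assume that $\xi$ is bounded.

Put $X=\sqrt nA$ and $Y=\sqrt n\,\Gamma$. If a vector $a$ has independent entries, each distributed as $\xi$ or $N(0,1)$, then $\langle a,x\rangle$ is sub-Gaussian uniformly over $\|x\|\le1$.

*Step 2: Rounding.* Fix $\tau\in(0,1)$, and let $\mathcal Y$ be the set of points of $(\tau/\sqrt n)\mathbb Z^n$ in the unit ball. Then

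$$|\mathcal Y|\le e^{n/\tau^2}\Big(\sum_{p\in\mathbb Z}e^{-p^2}\Big)^n\le e^{n(\tau^{-2}+1)}.$$

Rounding coordinates toward zero moves each point by at most $\tau$. It maps each $\mathcal K$ onto a permutation-invariant subset of $\mathcal Y$.

Let $\lambda>0$ be a constant, chosen in Step 4 in terms of $\tau$ and $\xi$. Put two points of $\mathcal Y$ in the same *class* if they are permutations of each other and have the same set $I=\{i:|x_i|>\lambda\}$. Since $|I|\le\lambda^{-2}$, the number of classes is at most

$$(n+1)^{2\sqrt n/\tau+1+\lambda^{-2}}=e^{o(n)}.$$

Each rounded set is a union of classes. For a class $\mathcal C$, let $g(X)=\min_{x\in\mathcal C}\|Xx\|^2$. We shall prove, for large $n$ and uniformly over classes, that

$$\mathbb P\big(|g(X)-\mathbb Eg(X)|>\tau n\big)\le2e^{-cn},\quad\text{and likewise for }Y,\tag{9}$$

$$|\mathbb Eg(X)-\mathbb Eg(Y)|\le4\tau n,\tag{10}$$

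where $c=c(\tau,\xi)>0$. Given these bounds, with probability tending to one we have $|g(X)-g(Y)|\le6\tau n$ for all classes, and also $\|A\|,\|\Gamma\|\le2$. The supremum in the lemma is then at most $\sqrt{6\tau}+4\tau$. This suffices, since $\tau$ is arbitrary.

*Step 3: Concentration.* Let $g_i$ be the minimum with the $i$th row $a_i$ deleted, and let $x^{(i)}$ be a minimizer chosen independently of $a_i$. Then

$$0\le g-g_i\le\langle a_i,x^{(i)}\rangle^2.$$

Write $\mathbb E_i$ for expectation given the first $i$ rows. The martingale differences of $g$ are $\Delta_i=(\mathbb E_i-\mathbb E_{i-1})(g-g_i)$, so $|\Delta_i|\le1+\mathbb E_i\langle a_i,x^{(i)}\rangle^2$. By Jensen's inequality and Step 1, $\mathbb E_{i-1}e^{c_1|\Delta_i|}\le c_2$ for positive constants depending only on $\xi$. Bernstein's inequality for martingales gives (9).

*Step 4: The columns outside $I$.* Let $H$ agree with $X$ on the columns in $I$ and with $Y$ on the others. Put $\beta=(\tau^{-2}+1)/\tau$ and

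$$\Phi(X)=-\frac1\beta\log\sum_{x\in\mathcal C}e^{-\beta\|Xx\|^2}.$$

Then $|\Phi-g|\le\tau n$.

Pass from $X$ to $H$ one row at a time. Given the other rows, $\Phi$ depends on the current row $a$ only through the additive term $-\beta^{-1}\log Z(a)$, where

$$Z(a)=\int e^{-\beta\langle a,x\rangle^2}\,d\pi(x)\in(0,1]$$

and $\pi$ is a probability measure on $\mathcal C$ determined by the other rows.

By Jensen's inequality, $0\le-\log Z\le\beta\int\langle a,x\rangle^2d\pi$. So $\mathbb E(\log Z)^2\le c_3(\xi)\beta^2$. Replacing $\log Z$ by $\max\{\log Z,-R\}$ therefore costs at most $c_3\beta^2/R$ in mean. The function $\max\{\log z,-R\}$ extends continuously to $[0,1]$. By the Weierstrass theorem there is a polynomial $P$, depending only on $\tau$ and $\xi$, such that

$$\mathbb E|\log Z-P(Z)|\le\beta\tau/3$$

for every $\pi$ and for both laws of the row.

For $1\le p\le\deg P$, the power $Z^p$ is an average of functions

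$$\psi(a)=\exp\Big(-\beta\sum_{t=1}^p\langle a,x^t\rangle^2\Big),\qquad x^1,\dots,x^p\in\mathcal C.$$

These satisfy $|\partial_j^3\psi|\le c(p,\beta)\sum_t|x_j^t|^3$. Moreover $\sum_{j\notin I}|x_j^t|^3\le\lambda$ for each $t$. Replace the entries of $a$ outside $I$ one by one, and apply Taylor's formula. The first two moments match, so $\mathbb E\psi$ changes in total by at most $c(p,\beta,\xi)\lambda$.

Choose $\lambda$ so small that $\mathbb EP(Z)$ changes by at most $\beta\tau/3$. Each row then changes $\mathbb E\Phi$ by at most $\tau$. Hence $|\mathbb Eg(X)-\mathbb Eg(H)|\le3\tau n$.

*Step 5: The columns in $I$.* For large $n$ we have $m\ge|I|$. Write $X_I=U(X_I^\top X_I)^{1/2}$, where $U$ has orthonormal columns. Then

$$\mathbb E\|X_I-\sqrt m\,U\|^2\le\frac1m\,\mathbb E\|X_I^\top X_I-m\,\mathrm{Id}\|_{\mathrm F}^2\le c_4(\xi)\lambda^{-4}.$$

Replacing $X_I$ by $\sqrt m\,U$ in $H$ changes $\sqrt g$ by at most $\|X_I-\sqrt m\,U\|$. Since $\mathbb Eg(H)\le m$, it changes $\mathbb Eg$ by $O(\sqrt m)$, uniformly over classes.

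The remaining columns are Gaussian and independent of $U$. By their invariance under left rotations, the new expectation is unchanged if $U$ is replaced by a fixed matrix with orthonormal columns. The same argument applied to $Y$ leads to the same expectation. So $|\mathbb Eg(H)-\mathbb Eg(Y)|=O(\sqrt m)$, and (10) follows. ∎

## Appendix F: Proof of Theorem 3

Use the parameters in (6), with $s=\lfloor r/8\rfloor$. If $2(r+1)>m$, then $k_J\le r$ for every matrix and both assertions are trivial. Assume otherwise, and let $\mathcal E$ be the event that all of the following hold:

- the singular values of $A^\top$ and $\Gamma^\top$ lie in $[\varepsilon/3,2]$;
- $\alpha_{m-s,q}(\mathcal N(\Gamma))>u$;
- the supremum in Lemma 2 is at most $\omega:=\varepsilon^{1000/\varepsilon}$.

Since $1-\sqrt\delta\ge\varepsilon/2$, the Bai–Yin theorem, (7) and Lemma 2 show that $\mathbb P(\mathcal E)\to1$. The event $\mathcal E$ does not depend on $F$.

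Suppose that $\mathcal E$ occurs. The set $\Sigma(m-s,q)$ is permutation invariant, so (3) gives

$$\alpha_{m-s,q}(\mathcal N(A))\ge\tfrac12(\varepsilon u/3-\omega)\ge\varepsilon u/8\ge\alpha.$$

Thus (8) applies to both null spaces. For $B\in\{A,\Gamma\}$, every $F\in\mathcal M_\uparrow$ and every $1\le k\le k_J(B)-r$, we obtain

$$\sigma(B;\mathcal K_J(k))\ge\frac\varepsilon3\,\varepsilon^{900/\varepsilon}\ge2\omega.$$

With Proposition 1, this proves the second assertion.

The set $\mathcal K_J(k)$ is also permutation invariant. So the other matrix has restricted singular value at least $\omega$ on it, and satisfies ERC of order $k$. Therefore, on $\mathcal E$,

$$|k_J(A)-k_J(\Gamma)|\le r\quad\text{for all }F\in\mathcal M_\uparrow.$$

By Markov's inequality, $\mathbb P(\mathcal E\mid A)>1/2$ with probability tending to one. Fix such an $A$ and any $F\in\mathcal M_\uparrow$. The set of $\Gamma$ for which $\mathcal E$ holds meets both $\{k_J(\Gamma)\ge\kappa_J\}$ and $\{k_J(\Gamma)\le\kappa_J\}$. Hence $|k_J(A)-\kappa_J|\le r$, which is the first assertion. ∎

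## References

[1] J. Liu, J. Jin and Y. Gu, "Robustness of sparse recovery via $F$-minimization: A topological viewpoint," arXiv:1301.0093.

[2] R. Gribonval and M. Nielsen, "Highly sparse representations from dictionaries are unique and independent of the sparseness measure," *Appl. Comput. Harmon. Anal.*, vol. 22, pp. 335–355, 2007.

[3] D. L. Donoho, "High-dimensional centrally symmetric polytopes with neighborliness proportional to dimension," *Discrete Comput. Geom.*, vol. 35, pp. 617–652, 2006.

[4] A. Aldroubi, X. Chen and A. Powell, "Stability and robustness of $\ell_q$ minimization using null space property," *Proc. SampTA*, 2011.

[5] H. B. Zarucha and P. Jung, "Non-negative sparse recovery at minimal sampling rate," arXiv:2409.00503.

[6] D. L. Donoho, A. Maleki and A. Montanari, "The noise-sensitivity phase transition in compressed sensing," arXiv:1004.1218.

[7] P. Wojtaszczyk, "Stability and instance optimality for Gaussian measurements in compressed sensing," *Found. Comput. Math.*, vol. 10, pp. 1–13, 2010.

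[8] D. Amelunxen, M. Lotz, M. B. McCoy and J. A. Tropp, "Living on the edge: Phase transitions in convex programs with random data," *Inf. Inference*, vol. 3, pp. 224–294, 2014.

[9] M. Bayati, M. Lelarge and A. Montanari, "Universality in polytope phase transitions and message passing algorithms," arXiv:1207.7321.

[10] S. Oymak and J. A. Tropp, "Universality laws for randomized dimension reduction, with applications," arXiv:1511.09433.

[11] M. Wang, W. Xu and A. Tang, "On the performance of sparse recovery via $\ell_p$-minimization ($0\le p\le1$)," arXiv:1011.5936.

[12] A. Montanari and B. Saeed, "Universality of empirical risk minimization," *Proc. COLT*, 2022.

[13] Y. Shmalo, "Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem," arXiv:2607.06249.

[14] S. Wen, C. E. Häggblom and X. Yang, "Universality of smallest singular values of random row submatrices and phase retrieval problems," arXiv:2611.06736.

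[15] S. Dasgupta and A. Gupta, "An elementary proof of a theorem of Johnson and Lindenstrauss," *Random Struct. Algorithms*, vol. 22, pp. 60–65, 2003.

[16] S. Foucart and H. Rauhut, *A Mathematical Introduction to Compressive Sensing*. Birkhäuser, 2013.

[17] Z. D. Bai and Y. Q. Yin, "Limit of the smallest eigenvalue of a large dimensional sample covariance matrix," *Ann. Probab.*, vol. 21, pp. 1275–1294, 1993.
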